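\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\calT}{\mathcal{T}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\tX}{\widetilde X}
\newcommand{\tY}{\widetilde Y}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\area}{area}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title{The Thurston metric is computable in polynomial time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an algorithm that computes the Thurston distance from one hyperbolic surface to another to $m$ binary digits. Its running time is polynomial in $m$, in the Euler characteristic, in the values and bit lengths of the Fenchel--Nielsen coordinates, and in the reciprocal of the systole of the first surface. For that, we show that the closed geodesics that are almost maximally stretched follow only polynomially many routes. Then we find these routes by repeatedly doubling their length and discarding the inefficient ones. The same method computes the Thurston norm, and it finds the maximally stretched lamination exactly whenever that lamination is a simple closed curve.
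\end{abstract}

\maketitle

\section{Introduction}

Let $S$ be an oriented surface of finite type, closed or punctured, with $\chi(S)<0$ and whose Teichm\"uller space $\calT(S)$ is not a point. In \cite{Th86}, Thurston compared two points $X,Y\in\calT(S)$ by the least Lipschitz constant $K$ of a map from $X$ to $Y$ that respects the markings. The number $\log K$ is the Thurston distance, and he proved that
\begin{equation}\label{eq:Th}
d_{Th}(X,Y)=\log K=\sup_{\gamma}\,\log\frac{\ell_\gamma(Y)}{\ell_\gamma(X)},
\end{equation}
where $\gamma$ ranges over all closed geodesics, or only over the simple ones.

The supremum is governed by a geodesic lamination $\Lambda(X,Y)$, which every optimal map stretches by the factor $K$. For a generic pair it is a simple closed curve (\cite{Th86}, Section 10). However, this curve can be arbitrarily long while $X$ and $Y$ stay in a compact set, and for other pairs no curve attains the supremum. Thus neither description of the distance is finite. We show that the distance can nevertheless be evaluated efficiently, with the surface $S$ being part of the input.

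We describe $X$ and $Y$ by their Fenchel--Nielsen coordinates for a common pants decomposition, with twists measured in units of length. For an integer $N\ge2$, we say that the pair $(X,Y)$ has \emph{size at most $N$} if $|\chi(S)|\le N$, all coordinates are rational numbers with absolute value at most $N$ and denominator at most $2^N$, and $X$ has no closed geodesic shorter than $1/N$. Our main result is:

\begin{theorem}\label{thm:main}
There is an algorithm that takes integers $N,m$ and a pair $X\ne Y$ of size at most $N$, and computes the following in $(N+m)^{O(1)}$ bit operations:
\begin{enumerate}
\item the distance $d_{Th}(X,Y)$, with relative error at most $2^{-m}$;
\item a list of closed geodesics $\gamma$ on $X$, each with $\ell_\gamma(Y)\ge K\ell_\gamma(X)-2^{-m}$, such that the stump of $\Lambda(X,Y)$ lies in the $2^{-m}$-neighborhood of their union.
\end{enumerate}
The exponent is universal. In particular, it does not depend on $S$.
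\end{theorem}

In the generic case the answer is exact.

\begin{theorem}\label{thm:exact}
There is an algorithm that takes $N$ and a pair $X\neq Y$ of size at most $N$, with the following properties. If it stops, it returns a simple closed curve $\alpha$ which is the stump of $\Lambda(X,Y)$, so that $K=\ell_\alpha(Y)/\ell_\alpha(X)$. It does stop whenever $\Lambda(X,Y)$ is a simple closed curve $\alpha$. In that case the number
$$\delta=\inf\{K\ell_\gamma(X)-\ell_\gamma(Y)\,:\,\gamma\text{ is a closed geodesic that does not cover }\alpha\}$$
is positive, and the running time is polynomial in $N$, $\ell_\alpha(X)$ and $\log(2+1/\delta)$.
\end{theorem}

We also compute the Finsler norm $\|\zeta\|_{Th}=\sup_\gamma d\log\ell_\gamma(\zeta)$ of the metric.

\begin{theorem}\label{thm:norm}
Let $X$ be as in Theorem~\ref{thm:main}. Let $\zeta\ne0$ be a tangent vector at $X$ whose Fenchel--Nielsen components are rational, with absolute value at most $N$ and denominator at most $2^N$. Then $\|\zeta\|_{Th}$ can be computed with relative error at most $2^{-m}$ in $(N+m)^{O(1)}$ bit operations.
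\end{theorem}

\begin{remark}
The running time is polynomial in the values of the coordinates and in the reciprocal of the systole of $X$. We do not obtain a bound that is polynomial in their logarithms. The surface $Y$ may have exponentially short curves. Our exponent is large, and we have not tried to lower it.
\end{remark}

\begin{remark}
Theorem~\ref{thm:main} assumes nothing about $\Lambda(X,Y)$. In the Teichm\"uller metric, staying in the thick part forces unique ergodicity \cite{Mas92}. Telpukhovskiy showed that stretch paths in the thick part obey no such restriction \cite{Tel19}. Accordingly, our argument makes no use of ergodicity. The only dynamical properties of the stump that we need are that it is recurrent and that its leaves do not cross.
\end{remark}

Up to an additive error depending on $S$, the supremum in \eqref{eq:Th} is attained on a short marking of $X$ \cite{LRT12}. In Outer space, finitely many loops give the Lipschitz distance exactly \cite{FM11}. The work closest to ours is by Benda, Hummel, Noble and Velicheti \cite{BHNV26}. For two convex cocompact Fuchsian representations of a free group, they give an algorithm that certifies a maximally stretched curve and terminates under a gap assumption like $\delta>0$. Their setting allows $K<1$, but it excludes closed and cusped surfaces, and their termination theorem does not bound the running time.

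The problem also belongs to ergodic optimization \cite{Jen19}, where periodic orbits are known to approach the optimum quickly \cite{BQ07}, \cite{Mor10}. On a fixed surface one could therefore test all simple closed curves up to a suitable length $L$. Their number grows like $L^{\dim\calT(S)}$ \cite{Mir08}, so this takes time exponential in $|\chi(S)|$. The related problem of approximating the joint spectral radius of matrices is NP-hard \cite{TB97}. The point of Theorem~\ref{thm:main} is that it is polynomial in the topology and in the number of digits simultaneously.

We borrow several ideas. The sparsity of simple geodesics is due to Birman and Series \cite{BS85}. That maximally stretched curves cannot cross, and that equality of areas constrains a Lipschitz map, are observations of Thurston which we make quantitative. Optimal cycles in graphs of words \cite{BZ16} and sub-actions \cite{Jen19} are standard in ergodic optimization. The doubling of scales is modeled on the avalanche principle of Goldstein and Schlag \cite{GS01}.

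The proof goes as follows. In Section~\ref{sec:gates} we construct a family of geodesics, called gates, and record a geodesic segment of length $n$ by the pair of gates at its ends. In Section~\ref{sec:cross} we estimate cross-ratios, with an error proportional to $K-1$. In Section~\ref{sec:count} we show that almost maximally stretched closed geodesics use only polynomially many pairs of gates. In Section~\ref{sec:graph} we turn a list of pairs into a weighted graph whose short closed walks compute $K$ with an error exponentially small in $n$. In Section~\ref{sec:algorithm} we use this graph to pass from a list for the length $n$ to a list for the length $2n$, and we prove the three theorems. Four auxiliary lemmas are in the Appendix.

\section{Background}

\subsection{Notation.}
We fix a pair $X\ne Y$ of size at most $N$. We let $\Gamma=\pi_1(S)$ and $\kappa=K-1>0$. The \emph{defect} of a hyperbolic element $\gamma\in\Gamma$ is
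$$\Delta(\gamma)=K\ell_\gamma(X)-\ell_\gamma(Y)\ge0.$$
The constants implied by $O(\cdot)$ are universal, and \emph{polynomial} means at most $(N+m)^{O(1)}$. By Lemma~\ref{lem:enum} we have $K\le N^{O(1)}$. Except in statements about running time and precision, this is all that we use about the size of $Y$.

A \emph{level} is one of the integers $n=n_0,2n_0,4n_0,\dots$, where $n_0=4\lceil C_0\log N\rceil$. The universal constant $C_0$ is large and is chosen after all the others. Only running times, word lengths and the size of the list in Proposition~\ref{prop:start} depend on it. In the other estimates we may therefore bound a factor $(Nn)^{O(1)}$ by $e^{n/1000}$. We put
$$\eps_n=\kappa\, e^{-n/5}.$$

\subsection{Hyperbolic surfaces.}
We refer to \cite{Bus92} for background. The \emph{core} $X_0$ is the complement in $X$ of the open cusp neighborhoods bounded by horocycles of length $1$. Its preimage $\tX_0$ in the universal cover $\tX$ is the complement of a family of disjoint horoballs. For $\gamma\ne1$, we write $\gamma^+$ for the attracting fixed point of $\gamma$, or for its only fixed point if $\gamma$ is parabolic. We use four standard facts.

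\begin{itemize}
\item[(H1)] Within distance $O(1)$ of $X_0$, the injectivity radius is at least $1/O(N)$. Hence a ball of radius $O(1)$ that meets $\tX_0$ contains $O(N^2)$ points of any $\Gamma$-orbit.
\item[(H2)] A geodesic with compact closure in $X$ that leaves $X_0$ crosses itself at an angle between $1/2$ and $\pi/3$. Indeed, if the cusp is generated by $z\mapsto z+1$, then some lift is a semicircle of radius $r>1$, and we translate it by $\lfloor r\rfloor$.
\item[(H3)] (Shadowing.) Let $\theta$ be small. Suppose that the turning angles of a bi-infinite broken geodesic in the hyperbolic plane add up to at most $\theta$ on every subarc of length $1$. Then it stays within $O(\theta)$ of a geodesic, and so do its tangent vectors.
\item[(H4)] Two non-commuting elements $\alpha,\beta\in\Gamma$ generate the group of a one-holed torus or of a pair of pants. Accordingly, in any hyperbolic structure $\tr[\alpha,\beta]\le-2$ or $\tr[\alpha,\beta]\ge18$. For hyperbolic elements, the first case occurs exactly when the axes cross \cite{Gol03}.
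\end{itemize}

\subsection{The maximally stretched lamination.}
We identify the circles at infinity of $\tX$ and $\tY$ by the equivariant homeomorphism between them. This identifies the geodesics of $\tX$ with those of $\tY$.

\begin{theorem}[\cite{Th86}, Section 8]\label{thm:Thurston}
There is a $K$-Lipschitz homeomorphism $f\colon X\to Y$ that respects the markings. Among the chain-recurrent laminations whose leaves are mapped to the corresponding geodesics, with arc length multiplied by $K$, by every $K$-Lipschitz map homotopic to $f$, there is a largest one, $\Lambda(X,Y)$. It is compact and non-empty.
\end{theorem}

We fix $f$ and use the same letter for its equivariant lift. We denote by $\lambda$ the \emph{stump} of $\Lambda(X,Y)$, that is, the union of its minimal sublaminations. It carries a transverse measure of full support, and it lies in $X_0$ by (H2). The map $f$ and the lamination $\lambda$ appear only in the analysis of the algorithm.

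\subsection{Cross-ratios and walls.}
Let $Z\in\{X,Y\}$ and use the disk model of $\widetilde Z$. For points on the circle, put
$$c_Z(w,w';z,z')=\log\frac{|z-w|\,|z'-w'|}{|z'-w|\,|z-w'|}.$$
This vanishes if $w=w'$ or $z=z'$. If the geodesics $ww'$ and $zz'$ are at distance $D\ge1$, then the sign of $c_Z$ depends only on the cyclic order of the four points, and
\begin{equation}\label{eq:coth}
|c_Z(w,w';z,z')|=2\log\coth(D/2)\le5e^{-D}.
\end{equation}

A \emph{wall} $h$ is a pair of distinct points $p,q$ on the circle, with the two closed arcs between them labeled $h^-$ and $h^+$. We write $h<h'$ if $h'^+$ lies in the interior of $h^+$, and we denote by $d_Z(h,h')$ the distance between the two geodesics in $\widetilde Z$. For $h<h'$ and $z$ in the interior of $h'^+$, define
$$\rho_h(z)=\frac{|p-q|}{|z-p|\,|z-q|},\qquad B_Z(h,h';z)=\log\frac{\rho_{h'}(z)}{\rho_h(z)}.$$
A M\"obius transformation $\gamma$ of the disk satisfies $\rho_{\gamma h}(\gamma z)|\gamma'(z)|=\rho_h(z)$. The following properties are direct computations.
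\begin{itemize}
\item[(B1)] $B_Z$ is $\Gamma$-invariant and additive along chains $h<h'<h''$. Also $B_Z(h,h';z)\ge d_Z(h,h')$.
\item[(B2)] If $h<\gamma h$, then $\gamma$ is hyperbolic and $B_Z(h,\gamma h;\gamma^+)=\ell_\gamma(Z)$.
\item[(B3)] $B_Z(h,h';z)-B_Z(h,h';z')=c_Z(p,p';z,z')+c_Z(q,q';z,z')$, where $p',q'$ are the endpoints of $h'$.
\end{itemize}

\section{Construction of the gates}\label{sec:gates}

In this section we construct the list from which the algorithm starts. An exhaustive search is affordable only up to distance $O(\log N)$, so we first show that this distance is enough to control the geometry of $Y$.

\begin{claim}\label{claim:loops}
Every $y\in\tX_0$ is moved a distance $O(\log N)$ by each of two non-commuting elements of $\Gamma$.
\end{claim}

\begin{proof}
Let $r\ge2$, and suppose that all elements moving $y$ by at most $2r$ commute. They lie in a maximal cyclic subgroup $\langle\gamma\rangle$. The image of the ball $B(y,r)$ in $\tX/\langle\gamma\rangle$ then embeds in $X$, so its area is at most $2\pi N$.

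If $\gamma$ is hyperbolic, each of its orbits meets the ball in at most $1+2rN$ points, so this area is at least $2\pi(\cosh r-1)/(1+2rN)$. If $\gamma$ is parabolic, write it as $z\mapsto z+1$, with $y=it$ and $t\le1$. The rectangle $|\operatorname{Re}z|<t/2$, $te^{1-r}<\operatorname{Im}z<t$ lies in the ball, embeds in the quotient, and has area $e^{r-1}-1$. In both cases $r=O(\log N)$.
\end{proof}

\begin{lemma}\label{lem:dense}
Let $x\in\tX_0$. Every arc $I$ of visual angle $1/1000$ at $x$ contains a point $\gamma^+$ with $d(x,\gamma x)=O(\log N)$.
\end{lemma}

\begin{proof}
Let $T$ be a large multiple of $\log N$. Consider the points at distance $T$ from $x$ in the directions of the middle third of $I$. They form a connected set. It does not lie in a single horoball of $\tX\setminus\tX_0$, because a horoball that does not contain $x$ meets the circle of radius $T$ in an arc of angle $O(e^{-T/2})$. Hence it contains a point $y\in\tX_0$.

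Let $\alpha,\beta$ be given by Claim~\ref{claim:loops} at $y$. By Lemma~\ref{lem:sep}, the geodesic $\alpha^+\beta^+$ passes within $O(\log N)$ of $y$. A geodesic with both endpoints outside $I$ stays at distance at least $T-O(1)$ from $y$. So for a suitable $T=O(\log N)$, one of $\alpha^+,\beta^+$ lies in $I$. Both elements move $x$ by at most $2T+O(\log N)$.
\end{proof}

\begin{corollary}\label{cor:visual}
An arc of visual angle at least $1/100$ at $x\in\tX_0$ has visual angle at least $e^{-O(K\log N)}$ at $f(x)$.
\end{corollary}

\begin{proof}
By Lemma~\ref{lem:dense} the arc contains three distinct points $\gamma_i^+$ with $d(x,\gamma_ix)=O(\log N)$. Commuting non-trivial elements have the same fixed points, so two of the $\gamma_i$ do not commute. They move $f(x)$ by $O(K\log N)$, and we apply Lemma~\ref{lem:sep} in $\tY$.
\end{proof}

Lemma~\ref{lem:enum} provides $O(N^2)$ unit vectors based in $\tX_0$ whose orbits are $1/100$-dense among the unit vectors based in $\tX_0$. For each of these vectors $u$, choose a wall $h$ such that $u$ points toward $h^+$, and such that the endpoints of $h$ are seen within the angle $1/100$ of the two directions perpendicular to $u$. By Lemmas~\ref{lem:dense} and~\ref{lem:enum}, we can find such endpoints in polynomial time among the fixed points of short words.

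A \emph{gate} is a $\Gamma$-translate of one of the pairs $(u,h)$. For a gate $v$, we write $u_v$ for its vector, $x_v$ for the base point of $u_v$, and $h_v$ for its wall. The group $\Gamma$ acts freely on the gates. By (H1), a ball of radius $O(1)$ contains the base points of $N^{O(1)}$ gates.

A pair of gates $(v,v')$ is \emph{admissible at level $n$} if:
\begin{itemize}
\item[(A1)] from $x_v$, the arc $h_{v'}^+$ is seen within the angle $\pi/4$ of $u_v$, and from $x_{v'}$, the arc $h_v^-$ is seen within the angle $\pi/4$ of $-u_{v'}$;
\item[(A2)] $d(x_v,x_{v'})\le2n$;
\item[(A3)] $d_X(h_v,h_{v'})\ge n/2$ and $d_Y(h_v,h_{v'})\ge n/2$.
\end{itemize}
Condition (A1) implies that $h_v<h_{v'}$.

\begin{claim}\label{claim:double}
If $(v,v')$ and $(v',v'')$ are admissible at level $n$, then $(v,v'')$ is admissible at level $2n$.
\end{claim}

\begin{proof}
Condition (A1) follows from $h_{v''}^+\subset h_{v'}^+$ and $h_v^-\subset h_{v'}^-$. Condition (A2) is the triangle inequality. Condition (A3) holds because the middle wall separates the other two.
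\end{proof}

We say that gates $v_0,\dots,v_k$ \emph{follow} a unit speed leaf $\omega$ of $\widetilde\lambda$ at level $n$ if each $u_{v_j}$ is at distance less than $1/50$ from the tangent vector $\dot\omega(jn)$. In this case $\omega$ starts in every $h_{v_j}^-$ and ends in every $h_{v_j}^+$. For $k=1$ and $k=2$ we call such a sequence a \emph{leaf pair} and a \emph{leaf triple}, respectively. Every tangent vector of a leaf is within $1/100$ of the vector of a gate. Therefore every leaf pair at level $2n$ consists of the outer gates of a leaf triple at level $n$.

By a \emph{list} we mean a finite set of $\Gamma$-orbits of pairs of gates.

\begin{proposition}\label{prop:start}
One can compute in polynomial time a list $\calA_{n_0}$ that consists of admissible pairs and contains all leaf pairs at level $n_0$.
\end{proposition}

\begin{proof}
Let $n=n_0$ and let $(v,v')$ follow $\omega$. The endpoints of $\omega$ and $h_v$ cut the circle into four arcs, each of visual angle at least $1$ at $\omega(0)$. The same holds for $h_{v'}$ at $\omega(n)$.

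Normalize $\omega(t)=ie^t$ in the upper half-plane. The endpoints of $h_v$ have modulus at most $2$, and those of $h_{v'}$ have modulus at least $e^n/2$. Hence $d_X(h_v,h_{v'})\ge n-2$, and (A1) holds with $\pi/5$ in place of $\pi/4$. Also $d(x_v,x_{v'})\le n+1$.

In $\tY$, normalize $f(\omega(t))=ie^{Kt}$. By Corollary~\ref{cor:visual}, the endpoints of $h_v$ have modulus at most $e^{O(K\log N)}$, and those of $h_{v'}$ have modulus at least $e^{Kn-O(K\log N)}$. Hence
$$d_Y(h_v,h_{v'})\ge K(n-O(\log N))\ge 3n/4.$$

Thus leaf pairs satisfy (A1)--(A3) with a definite margin. Using Lemma~\ref{lem:enum}, enumerate the pairs of gates whose base points are within $n+1$, and test the three conditions numerically. We can accept every pair that satisfies the stronger bounds above, while accepting only admissible pairs whose walls are at distance at least $2n/3$.
\end{proof}

\section{Estimating the cross-ratios}\label{sec:cross}

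The goal of this section is the following estimate.

\begin{proposition}\label{prop:cross}
Let $(v,v')$ be admissible at level $n$. Then for all $w,w'\in h_v^-$ and $z,z'\in h_{v'}^+$,
$$|Kc_X(w,w';z,z')-c_Y(w,w';z,z')|\le\eps_n.$$
\end{proposition}

The factor $\kappa$ in $\eps_n$ is essential. When $Y$ is very close to $X$, all short curves have a small defect, and we must still tell them apart. For this case we need to compare the Thurston and Teichm\"uller metrics with a constant that is polynomial in $N$. For comparisons with constants depending on $S$, see Section 7 of \cite{HOPP24}.

\begin{lemma}\label{lem:bilip}
There is a universal $C$ such that if $\kappa\le N^{-C}$, then there is an equivariant diffeomorphism $\tX\to\tY$ that is $(1+O(N^5\kappa))$-bi-Lipschitz.
\end{lemma}

\begin{proof}
Let $\eta=N^3\kappa$. First we show that $f$ is locally close to an isometry. The measure $E\mapsto K^2\area(E)-\area(f(E))$ on $X$ is non-negative. Since $X$ and $Y$ have the same area, its total mass is $O(N\kappa)$. Fix $o\in\tX_0$ and $x,y\in B(o,5)$, and let $E=B(x,10)\cup B(y,10)$. By (H1), we have $\area(f(E))\ge\area(E)-O(\eta)$.

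Let $V(r,t)$ be the area of the union of two disks of radius $r$ whose centers are at distance $t$. Since $f$ is $K$-Lipschitz,
$$V(10K,d(f(x),f(y)))\ge\area(f(E))\ge V(10,d(x,y))-O(\eta).$$
For $10\le r\le11$ and $0\le t\le11$, the derivative $\partial_rV$ is bounded, and $\partial_tV$ is bounded below by a positive constant. Together with the Lipschitz bound, this gives
$$|d(f(x),f(y))-d(x,y)|=O(\eta).$$
Choose an isometry $A_o\colon\tX\to\tY$ that agrees with $f$ up to $O(\eta)$ at the vertices of a unit equilateral triangle with a vertex at $o$. In the hyperboloid model, a point is a linear function of the hyperbolic cosines of its distances to these vertices. Hence $A_o$ is within $O(\eta)$ of $f$ on all of $B(o,5)$.

Next consider a horoball $H$ of $\tX\setminus\tX_0$ with stabilizer $\langle\gamma\rangle$, and let $o\in\partial H$. Normalize $o=i$ and $\gamma(z)=z+1$. By the equivariance of $f$, the parabolic element $A_o^{-1}\gamma A_o$ is within $O(\eta)$ of $z\mapsto z+1$. It is therefore conjugate to $z\mapsto z+1$ by an isometry within $O(\eta)$ of the identity. Correcting $A_o$ by this isometry, we obtain a $\gamma$-equivariant isometry $A_H$. It is within $O(\eta)$ of $f$ on the $4$-neighborhood of $\partial H$.

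Finally, we glue these isometries. Let $o$ range over the lifts of a maximal $1/2$-separated subset of $X_0$, and let $H$ range over the horoballs. Make all choices equivariantly. Take bump functions with bounded gradients: $\psi_o$ equals $1$ on $B(o,1/2)$ and is supported in $B(o,1)$, while $\psi_H$ equals $1$ on $H$ and is supported in its $1/2$-neighborhood. The supports of the functions $\psi_H$ are disjoint. In the hyperboloid model, define $F(x)$ to be the normalization of $\sum_j\psi_j(x)A_j(x)$.

We have $\sum_j\psi_j\ge1$, and $O(N^2)$ of the functions are non-zero near any point $x$. For any two of them, $A_j^{-1}A_k$ is within $O(\eta)$ of the identity in a frame at $x$. Hence the derivative of $F$ is within $O(N^2\eta)$ of an isometry. It follows that $F$ is a covering map of hyperbolic planes, and so it is the required diffeomorphism.
\end{proof}

Suppose that $\kappa\le N^{-C}$, and let two geodesics be at distance $D_X\ge4$ in $\tX$ and at distance $D_Y$ in $\tY$. The disk with their four endpoints marked is a quadrilateral of modulus $\mu(e^{-D_Z})/\pi$, where $\mu$ is the Gr\"otzsch function. The difference $\mu(e^{-D})-D$ increases with $D$ and is at most $\log4$ (\cite{LV73}, Section II.2). By Lemma~\ref{lem:bilip}, the two moduli agree up to a factor $1+O(N^5\kappa)$. After increasing $C$, we obtain
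\begin{equation}\label{eq:D}
|D_Y-D_X|\le|\mu(e^{-D_Y})-\mu(e^{-D_X})|\le O(N^5\kappa)\,D_X\le D_X/4.
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop:cross}]
We may assume that $w\ne w'$ and $z\ne z'$. By (A3), the geodesics $ww'$ and $zz'$ are at distances $D_X,D_Y\ge n/2$. If $\kappa>N^{-C}$, then \eqref{eq:coth} gives
$$|Kc_X-c_Y|\le5(K+1)e^{-n/2}\le5(1+2N^C)\kappa e^{-n/2}\le\eps_n.$$
Otherwise, \eqref{eq:coth} and \eqref{eq:D} give
$$|Kc_X-c_Y|\le\kappa|c_X|+\frac{2\,|D_Y-D_X|}{\sinh(3D_X/4)}\le O(N^5\kappa)\,e^{-n/4}\le\eps_n.\qedhere$$
\end{proof}

The next corollary tells us how many digits to carry in the computation.

\begin{corollary}\label{cor:lower}
Let $\tau$ be the largest difference between corresponding length coordinates of $X$ and $Y$ or, if these all agree, between corresponding twist coordinates. Then $\kappa\ge N^{-O(1)}\min(1,\tau)$. In particular, $\kappa\ge2^{-O(N)}$ for a pair of size at most $N$.
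\end{corollary}

\begin{proof}
We may assume that $\kappa\le N^{-C}$. The case of a length coordinate follows from Lemma~\ref{lem:bilip}. In the other case, lift the pants curve in question to the imaginary axis. Choose limit points $w<0<z$ of the two adjacent lifted pairs of pants. The distance $D$ between the geodesics $w0$ and $z\infty$ satisfies $\sinh^2(D/2)=|z/w|$. Translating $z$ by a power of the pants curve, we arrange that $4\le D_X\le O(N)$. Passing from $X$ to $Y$ multiplies $|z/w|$ by $e^{\pm\tau}$. Hence $\tau\le2|D_Y-D_X|=O(N^6\kappa)$ by \eqref{eq:D}.
\end{proof}

\section{Counting almost extremal geodesics}\label{sec:count}

By Lemma~\ref{lem:sparse} applied to $\lambda$, there is a universal integer $C_1$ such that the number of orbits of leaf pairs at level $n$ is at most
$$L_n=(Nn)^{C_1}.$$
We need a similar bound for the geodesics that the algorithm cannot yet distinguish from leaves. We call $\gamma\in\Gamma$ \emph{almost extremal at level $n$} if
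$$6\le\ell_\gamma(X)\le2nL_n\qquad\text{and}\qquad\Delta(\gamma)\le\min(1,\kappa)\,e^{-n/7}.$$
This property is invariant under conjugation. By Lemma~\ref{lem:angle}, the axes of two such elements can cross only at an angle of at most $5e^{-n/14}$. In particular, these axes lie in $\tX_0$ by (H2).

\begin{lemma}\label{lem:resolve}
Consider at most $(Nn)^{O(1)}$ elements that are almost extremal at level $n$. There is a union $\nu$ of disjoint simple closed geodesics on $X$ such that every tangent vector of their axes is within $O(e^{-n/20})$ of a tangent vector of $\widetilde\nu$.
\end{lemma}

\begin{proof}
The union of the corresponding closed geodesics has length $(Nn)^{O(1)}$. Cut it into $(Nn)^{O(1)}$ segments, each shorter than half the injectivity radius of the core. Two such segments cross at most once, so there are $(Nn)^{O(1)}$ crossings.

At each crossing point, all strands are within the angle $5e^{-n/14}$ of one line. So the same number of half-edges leaves the point in each of the two directions of that line. Reconnect these half-edges in their planar order. We obtain closed broken geodesics that have the same union as before and become disjoint and simple after a small homotopy.

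Each of them has total turning at most $(Nn)^{O(1)}e^{-n/14}$. This is too little for a closed curve in the hyperbolic plane. Hence each is homotopically non-trivial and has length at least $1/O(N)$. Its lift therefore turns by at most $e^{-n/20}$ on every subarc of length $1$. By (H3), we can take $\nu$ to be the union of the geodesic representatives.
\end{proof}

For $x\in\tX$, consider the axes of the almost extremal elements at level $n$ that meet $B(x,1)$. Let $E(x,s)$ be the intersection of their union with $B(x,s)$.

\begin{proposition}\label{prop:count}
The set $E(x,4n+1)$ is covered by $(Nn)^{O(1)}$ balls of radius $1$.
\end{proposition}

\begin{proof}
First let $s=n/30$, and let $Q=(Nn)^{O(1)}$ be the number of balls given by Lemma~\ref{lem:sparse} for the radius $s+1$. Suppose that $E(x,s)$ contains $Q+1$ points at mutual distances at least $1$. Choose for each of them an axis that passes through it and meets $B(x,1)$, and apply Lemma~\ref{lem:resolve} to these $Q+1$ elements. Inside $B(x,s)$, each chosen axis stays within $O(e^{s-n/20})<1/10$ of a leaf of $\widetilde\nu$ that meets $B(x,2)$. So two of our points are within $1/10$ of the same ball of radius $1/4$, which is a contradiction. Hence $E(x,s)$ is covered by $Q$ balls of radius $1$, for every $x$.

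A point of $E(x,4n+1)$ can be reached from $B(x,1)$ along an axis in $130$ steps of length at most $s-1$. If a step starts in $B(y,1)$, then it ends in $E(y,s)$, hence in one of $Q$ balls determined by $y$. Therefore $Q^{130}$ balls suffice.
\end{proof}

\section{The graph of gates}\label{sec:graph}

In this section, $\calA$ is a list that consists of admissible pairs and contains all leaf pairs at level $n$. We define a directed graph $G(\calA)$ with the vertex set $\calA$. Its edges are the orbits of the triples $e=(v,v',v'')$ such that $(v,v')$ and $(v',v'')$ belong to $\calA$. The edge $e$ leads from the first pair to the second. There are at most $|\calA|^2$ edges.

For each edge, choose an endpoint $z_e$ of $h_{v''}$. Choose dyadic rational \emph{weights} $a(e),b(e)$ such that
\begin{equation}\label{eq:weights}
|a(e)-B_X(h_v,h_{v'};z_e)|\le\exp(-n),\qquad |b(e)-(B_Y-B_X)(h_v,h_{v'};z_e)|\le\kappa\exp(-n).
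\end{equation}
By (B1) and (A3), we have $a(e)\ge1$. For a closed walk $W$, let $a(W)$ and $b(W)$ be the sums of the weights of its edges. The \emph{slope} of $W$ is $\sigma(W)=b(W)/a(W)$.

The endpoints of $h_v$ and $h_{v'}$ lie in $h_{v'}^-$. So (B3) and Proposition~\ref{prop:cross}, applied to the pair $(v',v'')$, give
\begin{equation}\label{eq:edge}
|\kappa a(e)-b(e)-(KB_X-B_Y)(h_v,h_{v'};z)|\le3\eps_n\qquad\text{for all }z\in h_{v''}^+.
\end{equation}

A closed walk $W$ with $k$ edges lifts to a bi-infinite sequence of gates $v_j$ such that $v_{j+k}=\gamma_Wv_j$ for some $\gamma_W\in\Gamma$.

\begin{lemma}\label{lem:walk}
The element $\gamma_W$ is hyperbolic. Its axis starts in every $h_{v_j}^-$, ends in every $h_{v_j}^+$, and passes within distance $1$ of every $x_{v_j}$. Further,
$$n/2\le\ell_{\gamma_W}(X)\le2nk,\qquad k\le a(W)\le3nk,\qquad|\kappa a(W)-b(W)-\Delta(\gamma_W)|\le3k\eps_n.$$
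In particular, $\sigma(W)\le\kappa+3\eps_n$.
\end{lemma}

\begin{proof}
The walls $h_{v_j}$ are nested, so $\gamma=\gamma_W$ is hyperbolic and its fixed points lie in the stated arcs. By (A1) they subtend an angle of at least $\pi/2$ at $x_{v_j}$. Hence the axis passes within distance $1$ of this point. By (B1) and (B2),
$$\ell_\gamma(Z)=\sum_{j=0}^{k-1}B_Z(h_{v_j},h_{v_{j+1}};\gamma^+)\qquad\text{for }Z=X,Y.$$
This gives the lower bound for the length, and (A2) gives the upper bound. By (B3) and \eqref{eq:coth}, we have $a(W)\le\ell_\gamma(X)+k$. Summing \eqref{eq:edge} with $z=\gamma^+$ gives the estimate for the defect. The last statement follows from $\Delta(\gamma)\ge0$.
\end{proof}

Next we show that the leaves of $\lambda$ produce short walks of nearly optimal slope. The main point is that $\kappa a-b$ is almost a coboundary on the leaf triples.

\begin{proposition}\label{prop:leaf}
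Every leaf triple lies on a closed walk $W$ with at most $L_n$ edges and with $\sigma(W)\ge\kappa-7\eps_n$.
\end{proposition}

\begin{proof}
The geodesic flow on the unit tangent vectors of $\lambda$ preserves a finite measure of full support. The vectors $\dot\omega(0)$ such that a given orbit $e$ of leaf triples follows $\omega$ form a non-empty relatively open set. Apply Poincar\'e recurrence to the time-$n$ map of the flow, and choose gates at the intermediate times. This puts $e$ on a closed walk that consists of leaf triples. A shortest such walk $W$ repeats no vertex, so it has $k\le L_n$ edges.

Let $P(x,z)=(1-|x|^2)/|z-x|^2$ be the Poisson kernel. For $x\in\widetilde Z$, put $\beta_Z(x,h;z)=\log(\rho_h(z)/P(x,z))$. This is $\Gamma$-invariant, and
$$\beta_Z(x',h;z)-\beta_Z(x,h;z)=\lim_{y\to z}\big(d(x',y)-d(x,y)\big).$$
Let $\omega$ be a leaf of $\widetilde\lambda$ ending at $z$. For $x,y\in\omega$ and any $x'\in\tX$, Theorem~\ref{thm:Thurston} gives
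$$d(f(x'),f(y))-d(f(x),f(y))\le K\big(d(x',y)-d(x,y)\big),$$
with equality if $x'\in\omega$. Let $y\to z$. We see that the function
\begin{equation}\label{eq:potential}
x'\longmapsto K\beta_X(x',h;z)-\beta_Y(f(x'),h;z)
\end{equation}
is constant on $\omega$ and attains its minimum there. Denote this minimum by $U(h,\omega)$. By the definitions,
\begin{equation}\label{eq:cobound}
(KB_X-B_Y)(h,h';z)=U(h',\omega)-U(h,\omega).
\end{equation}

Suppose that a pair $(v,v')$ follows both $\omega$ and another leaf $\omega'$, which goes from $w'$ to $z'$. Let $p,q$ be the endpoints of $h=h_v$. Evaluating \eqref{eq:potential} at $x'\in\omega'$, we get
$$U(h,\omega)-U(h,\omega')\le K\big(\beta_X(x',h;z)-\beta_X(x',h;z')\big)-\big(\beta_Y(f(x'),h;z)-\beta_Y(f(x'),h;z')\big).$$
Let $x'\to w'$ along $\omega'$, so that $f(x')\to w'$ as well. The right-hand side converges to
$$(Kc_X-c_Y)(w',p;z,z')+(Kc_X-c_Y)(w',q;z,z').$$
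Since $w',p,q\in h_v^-$ and $z,z'\in h_{v'}^+$, this is at most $2\eps_n$ by Proposition~\ref{prop:cross}. By symmetry, $|U(h,\omega)-U(h,\omega')|\le2\eps_n$.

For each leaf pair $(v,v')$, choose equivariantly a leaf $\omega$ that it follows, and set $U(v,v')=U(h_v,\omega)$. By \eqref{eq:edge} and \eqref{eq:cobound}, every leaf triple $e=(v,v',v'')$ satisfies
$$|\kappa a(e)-b(e)-U(v',v'')+U(v,v')|\le7\eps_n.$$
Summing over $W$, we obtain $\kappa a(W)-b(W)\le7k\eps_n\le7\eps_na(W)$.
\end{proof}

\section{The algorithm}\label{sec:algorithm}

We start from the list $\calA_{n_0}$ of Proposition~\ref{prop:start}. Given $\calA_n$, we do the following.
\begin{enumerate}
\item Build the graph $G(\calA_n)$ and its weights.
\item For each edge $e$, find a walk $W_e$ of the largest slope among the closed walks that start with $e$ and have at most $L_n$ edges. Discard $e$ if there is no such walk.
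\item Let $\kappa_n=\max_e\sigma(W_e)$. \emph{Keep} the edge $e$ if $\sigma(W_e)\ge(1-2^{-n/4})\kappa_n$.
\item Let $\calA_{2n}$ consist of the orbits of the pairs $(v,v'')$ such that some edge $(v,v',v'')$ is kept.
\end{enumerate}

\begin{proposition}\label{prop:correct}
At every level $n$ the following holds.
\begin{itemize}
\item[(a)] The list $\calA_n$ consists of admissible pairs and contains all leaf pairs.
\item[(b)] We have $|\kappa_n-\kappa|\le7\kappa e^{-n/5}$, and every leaf triple is kept.
\item[(c)] If $e$ is kept, then $\gamma_{W_e}$ is almost extremal at level $n$.
\item[(d)] $|\calA_{2n}|\le(Nn)^{O(1)}$.
\end{itemize}
\end{proposition}

\begin{proof}
Statement (a) holds at level $n_0$. We assume (a) at level $n$, and deduce (b), (c), (d) at level $n$ and (a) at level $2n$.

By Lemma~\ref{lem:walk} and Proposition~\ref{prop:leaf}, we have $\kappa-7\eps_n\le\kappa_n\le\kappa+3\eps_n$. In particular $\kappa/2\le\kappa_n\le2\kappa$. If $e$ is a leaf triple, then
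$$\sigma(W_e)\ge\kappa-7\eps_n\ge\kappa_n-10\eps_n\ge(1-20e^{-n/5})\kappa_n\ge(1-2^{-n/4})\kappa_n.$$
This proves (b). Together with Claim~\ref{claim:double}, it also proves (a) at level $2n$.

If $e$ is kept, then $\kappa-\sigma(W_e)\le7\eps_n+2^{-n/4}\kappa_n\le3\kappa e^{-n/6}$. By Lemma~\ref{lem:walk} and since $\kappa\le N^{O(1)}$,
$$\Delta(\gamma_{W_e})\le3\kappa e^{-n/6}\cdot3nL_n+3L_n\eps_n\le\min(1,\kappa)\,e^{-n/7}.$$
The same lemma bounds the length of $\gamma_{W_e}$, which proves (c).

For a kept edge $(v,v',v'')$, the points $x_v$ and $x_{v''}$ are at distance at most $4n$, and both are within $1$ of the axis of $\gamma_{W_e}$. So $x_{v''}$ is within $1$ of $E(x_v,4n+1)$. There are $O(N^2)$ choices for the orbit of $v$. By Proposition~\ref{prop:count}, there are then $(Nn)^{O(1)}$ choices for $v''$. This proves (d).
\end{proof}

The bound in (d) does not involve $|\calA_n|$, so the exponent does not grow from one level to the next. We can now prove the three theorems.

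\begin{proof}[Proof of Theorem~\ref{thm:main}]
Run the algorithm through the first level $n\ge10m$, so that $n=O(m+\log N)$. Return a sufficiently accurate value of $\log(1+\kappa_n)$, and the elements $\gamma_{W_e}$ for the kept edges $e$.

Statement (1) follows from Proposition~\ref{prop:correct}(b). By Proposition~\ref{prop:correct}(c), the returned elements have defect at most $e^{-n/7}\le2^{-m}$. Let $x=\omega(n)$ be a point on a leaf of $\widetilde\lambda$, and let $e=(v,v',v'')$ follow $\omega$. This edge is kept. Both $\omega$ and the axis of $\gamma_{W_e}$ start in $h_v^-$ and end in $h_{v''}^+$. The wall $h_{v'}$ passes within $1$ of $x$, so by (A3) these two arcs have visual angle $O(e^{-n/2})$ at $x$. Hence the axis passes within $O(e^{-n/2})<2^{-m}$ of $x$. This proves (2).

It remains to bound the running time. All lists have polynomial size, by Propositions~\ref{prop:start} and~\ref{prop:correct}(d). We store an orbit of pairs as two of the original gates and a word in the generators of $\Gamma$. These words at most double in length at each level, so they have polynomial length. By Lemma~\ref{lem:enum} and Corollary~\ref{cor:lower}, we can remove repetitions and compute weights satisfying \eqref{eq:weights} in polynomial time.

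For step (2), fix a rational number $t$. Dynamic programming on the number of edges finds the maximum of $b(W)-ta(W)$ over the closed walks that start with $e$ and have at most $L_n$ edges. This decides whether one of them has slope at least $t$. The weights have polynomially many bits, so two distinct slopes differ by at least $2^{-(N+m)^{O(1)}}$. Hence bisection in $t$ finds $W_e$ in polynomial time.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
Apply Theorem~\ref{thm:main} with $m=1,2,4,\dots$. The returned geodesics lie in $X_0$ and have polynomial length. By Lemma~\ref{lem:enum}, we can enumerate up to $\Gamma$ the pairs of their lifts that come within distance $1$. By (H4), the trace of a commutator tells us whether two lifts coincide, cross or are disjoint. So we can decide in polynomial time whether all returned geodesics cover one simple closed geodesic $\alpha$, and if so we can find $\alpha$.

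We stop if this is the case and $\ell_\alpha(X)\le m$, where the length is computed with error at most $1$. The standard collar of $\alpha$ has width at least $2e^{-\ell_\alpha(X)/2}>2^{-m}$, so it contains $\lambda$. The only complete geodesic in the collar is $\alpha$. Hence $\lambda=\alpha$.

Now suppose that $\Lambda(X,Y)=\alpha$. The algorithm stops once $2^{-m}<\delta$ and $m\ge\ell_\alpha(X)+1$. So it remains to show that $\delta>0$. Otherwise there are closed geodesics $\gamma_j$ that do not cover $\alpha$, with $\Delta(\gamma_j)\to0$. Passing to powers with exponent at most $6N$, we may assume that their lengths are at least $6$. By Lemma~\ref{lem:angle}, their angles of self-intersection tend to zero. By (H2), a subsequence converges in the Hausdorff topology to a compact chain-recurrent lamination $\nu$.

Let $g$ be the equivariant lift of any $K$-Lipschitz map homotopic to $f$. If $x,y$ lie on an axis of $\gamma_j$ and $d(x,y)\le6$, then
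$$\ell_{\gamma_j}(Y)\le d(g(x),g(y))+K\big(\ell_{\gamma_j}(X)-d(x,y)\big).$$
Thus $d(g(x),g(y))\ge Kd(x,y)-\Delta(\gamma_j)$. In the limit, $g$ maps the leaves of $\nu$ to geodesics and stretches them by $K$. Therefore $\nu\subset\Lambda(X,Y)=\alpha$. So some $\gamma_j$ lies in the collar of $\alpha$, which is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:norm}]
Let $Y_t=X+t\zeta$ in Fenchel--Nielsen coordinates, and let $\kappa(t)=e^{d_{Th}(X,Y_t)}-1$. Then $\kappa(t)/t\to\|\zeta\|_{Th}$ as $t\to0^+$ (\cite{Th86}, Section 5). By Corollary~\ref{cor:lower}, we have $\kappa(t)\ge2^{-C_2N}t$ for small $t>0$, where $C_2$ is universal.

Run the algorithm through the first level $n\ge10m$, with two changes. In Proposition~\ref{prop:start}, test only the conditions on $X$. At each level $n$, let $b(e)$ approximate the derivative of $B_{Y_t}(h_v,h_{v'};z_e)$ at $t=0$ with error at most $2^{-C_2N-1}\exp(-n)$. By Lemma~\ref{lem:enum}, each such weight is computed in polynomial time.

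This run does not depend on $t$, and it involves finitely many pairs and edges. The walls of the initial pairs are at distance at least $2n_0/3$ in $\tX$. So for small $t$ these pairs are admissible for $(X,Y_t)$, and the weights $a(e)$ and $tb(e)$ satisfy \eqref{eq:weights} for $(X,Y_t)$. Multiplying all the $b(e)$ by $t$ changes none of the decisions in steps (2) and (3). Hence Proposition~\ref{prop:correct} applies. It shows that the lists have polynomial size and that $|t\kappa_n-\kappa(t)|\le7\kappa(t)e^{-n/5}$. We divide by $t$ and let $t\to0^+$.
\end{proof}

\section{Appendix}

\subsection{Separation Lemma}

\begin{lemma}\label{lem:sep}
Let $Z\in\calT(S)$, and let $\alpha,\beta\in\Gamma$ be non-commuting elements that move a point $y\in\widetilde Z$ by at most $R$. Then the geodesic $\alpha^+\beta^+$ passes within $2R+O(1)$ of $y$. Equivalently, $\alpha^+$ and $\beta^+$ subtend an angle of at least $e^{-2R-O(1)}$ at $y$.
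\end{lemma}

\begin{proof}
Normalize $y=i$ and $\alpha^+=\infty$ in the upper half-plane. All entries of the two matrices are $O(e^{R/2})$, and $\alpha$ is upper triangular. Write $\beta=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$. The number $2-\tr[\alpha,\beta]=\det(\alpha\beta-\beta\alpha)$ is a polynomial of degree $4$ in the entries that vanishes when $c=0$. So it is $O(e^{3R/2}|c|)$, and (H4) gives $1/|c|=O(e^{3R/2})$. The point $\beta^+$ is a root of $cz^2+(d-a)z-b$, so $|\beta^+|=O(e^{2R})$. The vertical line over it passes within $2R+O(1)$ of $i$.
\end{proof}

\subsection{Crossing Angle Lemma}

\begin{lemma}\label{lem:angle}
Let $\alpha,\beta\in\Gamma$ have length at least $6$ on $X$ and defect at most $\Delta$. If their axes in $\tX$ cross at an angle $\theta\le\pi/2$, then $\min(1,\kappa)\,\theta^2\le15\Delta$.
\end{lemma}

\begin{proof}
Let $2a$ and $2b$ be the two lengths on $X$. Put $s=\sin^2(\theta/2)\le1/2$, $P=\cosh(a+b)$ and $Q=\cosh(a-b)$. On $X$, the absolute half-traces of $\alpha\beta$ and $\alpha\beta^{-1}$ are $(1-s)P+sQ$ and $sP+(1-s)Q$, in some order.

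Define $\varphi$ on $[1,\infty)$ by $\varphi(\cosh t)=\cosh Kt$. It is convex, because $\sinh Kt/\sinh t$ is increasing. By \eqref{eq:Th}, the absolute half-trace of an element on $Y$ is at most $\varphi$ of its absolute half-trace on $X$. Put
$$T=\varphi(P)+\varphi(Q)=2\cosh Ka\cosh Kb,\qquad G(s)=T-\varphi\big((1-s)P+sQ\big)-\varphi\big(sP+(1-s)Q\big).$$
On $Y$, the absolute half-traces of $\alpha$ and $\beta$ are at least $e^{-\Delta/2}\cosh Ka$ and $e^{-\Delta/2}\cosh Kb$. So the identity $\tr\alpha\tr\beta=\tr\alpha\beta+\tr\alpha\beta^{-1}$ on $Y$ gives $e^{-\Delta}T\le T-G(s)$. Hence $G(s)\le\Delta T$.

The function $G$ is concave and $G(0)=0$, so $G(s)\ge2sG(1/2)$. Define $c>0$ by $\cosh c=\cosh a\cosh b$, and let
$$H(t)=\log\frac{\cosh ta\,\cosh tb}{\cosh tc}.$$
Then $G(1/2)=T(1-e^{-H(K)})$ and $H(1)=0$. From $e^c\le2\cosh c$ we get $a+b-c\ge\log2-e^{-2a}-e^{-2b}$. Since $a,b\ge3$, for $t\ge1$ we have
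$$H'(t)\ge a\tanh a+b\tanh b-c\ge\log2-(2a+1)e^{-2a}-(2b+1)e^{-2b}\ge\tfrac12.$$
Therefore $\Delta\ge2s(1-e^{-\kappa/2})\ge2(\theta/\pi)^2\min(1,\kappa)/3$.
\end{proof}

\subsection{Sparsity Lemma}
This is a form of the theorem of Birman and Series \cite{BS85} for a single lamination.

\begin{lemma}\label{lem:sparse}
Let $\nu$ be a compact geodesic lamination on $X$, let $x\in\tX$ and let $s\ge2$. Consider the leaves of $\widetilde\nu$ that meet $B(x,2)$. The intersection of their union with $B(x,s)$ is covered by $(Ns)^{O(1)}$ balls of radius $1/4$.
\end{lemma}

\begin{proof}
Let $\eta=e^{-s-7}$. Extend $\nu$ to a maximal lamination. The latter has zero area, and its complement consists of $2|\chi(S)|$ ideal triangles. In each triangle, the $\eta$-neighborhood of the boundary has area $O(\eta\log(1/\eta))$. So the $\eta$-neighborhood of $\nu$ has area $O(Ns\eta)$.

Choose a maximal family $\omega_1,\dots,\omega_k$ of our leaves such that the segments $\omega_j\cap B(x,3)$ are at mutual distances at least $2\eta$. The open $\eta$-neighborhoods of these segments are disjoint, lie in $B(x,4)$, and have area at least $\eta$ each. By (H1) and (H2), we get $k=O(N^3s)$.

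Any other of our leaves $\omega$ comes within $2\eta$ of some $\omega_j$ inside $B(x,3)$. As the two leaves are disjoint, we have $\sinh d(\omega(t),\omega_j)=Ae^t+A'e^{-t}$ with $A,A'\ge0$. So inside $B(x,s)$, the leaf $\omega$ stays within $e^{s+3}\sinh2\eta<1/10$ of $\omega_j$. Hence $O(ks)$ balls suffice.
\end{proof}

\subsection{Enumeration Lemma}

\begin{lemma}\label{lem:enum}
Let $(X,Y)$ have size at most $N$. Then $K\le N^{O(1)}$. Further, $\Gamma$ has a generating set for which the following can be done in polynomial time.
\begin{enumerate}
\item Find $O(N^2)$ unit vectors based in $\tX_0$ whose orbits are $1/100$-dense among such vectors.
\item Let $r=O(\log N)$. Take a geodesic segment in $\tX_0$ of polynomial length, possibly a point, that comes within $r$ of the base point of one of these vectors. List words of polynomial length for all elements that move one of the base points to within $r$ of the segment. The list may include further elements.
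\item Given words of polynomial length, decide which are equal in $\Gamma$. Compute to polynomially many digits, for both $X$ and $Y$, their matrices, their fixed points, and the logarithms of the distances between distinct fixed points. Do the same for the derivatives of these quantities at $X$ with respect to the coordinates.
\end{enumerate}
\end{lemma}

\begin{proof}
Cut each pair of pants of $X$ into two right-angled hexagons, where a side degenerates to an ideal vertex at a cusp. We call their lifts \emph{tiles}. The pants curves have lengths between $1/N$ and $N$. By the hexagon formulas (\cite{Bus92}, Chapter 2), each side of a tile meets $\tX_0$ in a segment of length $O(N)$. A tile lies within $O(1)$ of its boundary, so its intersection with $\tX_0$ is covered by $O(N)$ unit balls.

Choose one base tile for each of the at most $2N$ hexagons, so that their union is connected. A grid in these tiles gives (1). The generators are the elements that take a base tile to a neighbor of a base tile. Their matrices are explicit products of $N^{O(1)}$ matrices whose entries are elementary functions of the coordinates. They move a base point by $N^{O(1)}$, both in $\tX$ and in $\tY$.

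Let $x\in\tX_0$. A tile that meets $B(x,r)$ also meets $B(x,2r)\cap\tX_0$. The orbit of $x$ is $1/O(N)$-separated, so at most $N^{O(1)}e^{2r}$ tiles meet $B(x,r)$. In particular, a simple closed geodesic of length $\ell$ on $X$ is represented by a word of length $N^{O(1)}\ell$. By \eqref{eq:Th}, this gives $K\le N^{O(1)}$.

For (2), the tiles that meet the $r$-neighborhood of the segment form a connected family. We search it breadth first. We accept every tile within distance $r$ and no tile beyond distance $r+1$, so approximate computations suffice. They also suffice to decide whether two words are equal, because distinct elements take $x$ to points at distance at least $1/O(N)$.

For the rest of (3), the matrix entries of our words are at most $2^{(N+m)^{O(1)}}$ in absolute value. By the Collar Lemma, $Y$ has no closed geodesic shorter than $e^{-O(N)}$. So on both surfaces we can tell hyperbolic elements from parabolic ones, and the two fixed points of a hyperbolic word are at distance at least $2^{-(N+m)^{O(1)}}$. The same bound holds for the fixed points of non-commuting words by Lemma~\ref{lem:sep}. The quantities in (3) are obtained from the matrix entries and their derivatives by arithmetic operations, square roots and logarithms. By these bounds, only polynomially many digits are lost in the process.
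\end{proof}

\end{document}
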